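\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Uniqueness and Regularity of KPP Type Fronts in Space-Time Periodic Flows and the Role of Resonant Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study reaction-diffusion fronts in space-time periodic incompressible flows, for smooth positive reactions $f$ that may be degenerate at zero. In a lattice direction, the front of every nonresonant speed is continuous and unique up to translation, and it is smooth if the speed is not minimal. In shear flows and steady flows, fronts of all speeds are smooth and unique. Resonance is a real obstruction: continuous fronts exist for all flows, all directions and all speeds from the minimal one on if and only if $f'(u)\le f'(0)$, and under this condition we classify the fronts. We also show that the eigenvalue formula for the minimal speed holds for all flows only if $f(u)\le f'(0)u$.
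\end{abstract}

\section{Introduction}

A reaction front in a time periodic flow can lock onto the forcing, so that it crosses a whole number of cells in a whole number of periods. This has been seen in computations \cite{CTVV} and in experiments \cite{PS}. In this paper we show that such resonances govern the regularity and uniqueness of traveling fronts. Our starting point is the work of Nolen and Xin \cite{NX} on space-time periodic shear flows.

Consider the equation
\be
u_t=\Delta u+B(x,t)\cdot\nabla u+f(u),\qquad z=(x,t)\in\R^n\times\R,\quad n\ge2. \label{e1}
\ee
The flow $B$ is smooth, divergence free, periodic with respect to a lattice $\Lambda=\Gamma\times T\Z$, and of mean zero. The reaction is smooth on $[0,1]$ and of KPP type in the wide sense of \cite{NX}:
\be
f(0)=f(1)=0,\qquad f>0\ \text{ in }(0,1),\qquad f'(1)<0. \label{e2}
\ee
We write $r=f'(0)$. The value $r=0$ is allowed, as for $u^2(1-u)$ and the Arrhenius reaction $e^{-E/u}(1-u)$.

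Fix a unit vector $e$ and put $s=s(z)=x\cdot e+ct$. (Our $c$ has the opposite sign to that of \cite{NX}.) A {\it wave} of speed $c$ is an entire solution $0<u<1$ of (\ref{e1}) that tends uniformly to $0$ as $s\to-\infty$ and to $1$ as $s\to+\infty$. A {\it front} is a function $U(\sigma,z)$, nondecreasing in $\sigma\in\R$ and $\Lambda$-periodic in $z$, such that each of its {\it leaves}
\[
u^\xi(z)=U(s(z)+\xi,z),\qquad \xi\in\R,
\]
is a wave. A smooth front is a classical solution of
\be
\mathcal LU-cU_\sigma+f(U)=0,\qquad
\mathcal L=(\nabla+e\partial_\sigma)^2+B\cdot(\nabla+e\partial_\sigma)-\partial_t. \label{e3}
\ee
This equation differentiates only along the leaves, so it gives no regularity across them.

For shear flows $B=(b(y,t),0,\dots,0)$, $x=(x_1,y)$, Nolen and Xin \cite{NX} constructed a classical front of minimal speed $c^*$. They proved that if $f(u)\le ru$, then $c^*$ equals
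\be
c_0=\inf_{\lam>0}\frac{\mu(\lam)}{\lam}, \label{e4}
\ee
where $\mu$ is the principal eigenvalue recalled in section 2. Nolen, Rudd and Xin \cite{NRX} extended this to general flows, with fronts in a weak sense. Monotone, possibly discontinuous, fronts for a half-line of speeds were obtained by Weinberger \cite{W} for discrete time recursions, by Nadin \cite{N}, and by Fang, Yu and Zhao \cite{FYZ} in one dimension. Nadin asked whether regular profiles can be constructed, and found Lipschitz ones when $f(u)/u$ is nonincreasing. Shen \cite{S} proved stability of KPP waves with a prescribed decay. Uniqueness has been studied for steady shears \cite{BN,V} and, when $r>0$, for steady periodic media \cite{HR,G}. In those settings the profile is automatically smooth.

We prove (Theorems \ref{T2} and \ref{T3}) that for $c\ge c^*$ there is a continuous, strictly increasing front whose leaves include those of every other front of speed $c$, in each of the following cases.
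\begin{itemize}
\item[(A)] $B$ is invariant under a line of translations $\R\nu\subset\R^{n+1}$ with $s(\nu)\ne0$. This covers the problem of \cite{NX} and all steady flows.
\item[(B)] $e\cdot\Gamma=\ell\Z$ for some $\ell>0$, and $cT/\ell$ is irrational.
\item[(C)] $f'(u)\le f'(0)$ on $[0,1]$.
\end{itemize}
This front is $C^\infty$, except possibly when only (B) holds and $c=c^*$. Cases (A) and (B) put no condition on $f$ beyond (\ref{e2}), and (B) needs no Diophantine condition. Condition (C) is weaker than the monotonicity of $f(u)/u$.

These results are sharp. For every $f$ that violates (C), we construct a flow and a speed $c=\ell/T\ge c^*$ for which no front is continuous (Theorem \ref{T4}). If $f(u)>ru$ somewhere, the same flow has $c^*=c>c_0$. Hence the hypothesis $f(u)\le ru$ is necessary as well as sufficient for $c^*=c_0$ to hold in all flows. We do not settle irrational directions when (A) and (C) both fail, nor smoothness at $c=c^*$ in case (B).

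Our approach uses the sliding method \cite{BN} and the rescaling of the leading edge from \cite{BH,H08}, together with a separate analysis of the edge when $r=0$. In case (B) we regard a jump of $U$ as a wandering interval, and adapt Denjoy's closest return argument for circle maps \cite{D}. The main difficulty there is that the leading edge remembers the whole past of the front. The role of (C) in uniqueness is familiar from convolution equations \cite{DK}.

Section 2 contains the existence of fronts and a formula for $c^*$ valid for all $f$. In section 3, we prove uniqueness and continuity. In section 4, we prove smoothness. In section 5, we construct the resonant flows.

\section{Existence of Fronts and Characterization of $c^*$}

We write $L=\Delta+B\cdot\nabla-\partial_t$ and $\tau_\gamma w=w(\cdot+\gamma)$. Let $\Sigma\supset\Lambda$ be the group of all translations that preserve $B$. Fix $\omega\in\Gamma\times\{0\}$ with $s(\omega)>0$. A {\it slab} is a set $\{a\le s\le b\}$. The positive constants $C$ and $\kappa$ may change from line to line. Supersolutions may be minima of smooth ones, and subsolutions maxima.

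\begin{theo}[Existence]\label{T1}
Define
\be
c^*=\inf_W\ \sup_{\sigma,z}\ \frac{\mathcal LW+f(W)}{W_\sigma}, \label{mm}
\ee
where $W(\sigma,z)$ is smooth and $\Lambda$-periodic in $z$, with $W_\sigma>0$, $W(-\infty,\cdot)=0$ and $W(+\infty,\cdot)=1$. Then $0<c^*<\infty$. There is no wave of speed $c<c^*$, and there is a $\Sigma$-periodic front of each speed $c\ge c^*$. Moreover $c^*\ge c_0$, with equality if $f(u)\le ru$.
\end{theo}

The existence statement is essentially known \cite{W,N,FYZ}, and (\ref{mm}) is the analogue of the formulas of \cite{H99,HPS}. We give a short proof because its steps are used later.

\subsection{Eigenvalues and Maximum Principle}

By the Krein-Rutman theorem (see \cite{Hess,NRX}), for each $\lam\in\R$ there are a unique number $\mu(\lam)$ and a unique positive periodic function $\phi_\lam$ of mean one such that
\[
(L+r)\psi_\lam=(\mu(\lam)-c\lam)\psi_\lam,\qquad \psi_\lam=e^{\lam s}\phi_\lam .
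\]
Both are smooth in $\lam$ and independent of $c$. By uniqueness, $\phi_\lam$ is $\Sigma$-periodic. The function $v=\log\psi_\lam$ solves $Lv+|\nabla v|^2+r=\mu-c\lam$. Averaging gives $\mu\ge r+\lam^2$. As $\mu(0)=r$, we have $\mu'(0)=0$. With $\tilde L=L+2\nabla v\cdot\nabla$, differentiation in $\lam$ gives
\be
\tilde L\,\partial_\lam v=\mu'-c,\qquad \tilde L\,\partial^2_\lam v+2|\nabla\partial_\lam v|^2=\mu''. \label{dv}
\ee
Since $\partial_\lam^2v$ is periodic, integration against the positive periodic null function of $\tilde L^*$ shows that $\mu''>0$. So for $c>0$, the equation $\mu(\lam)=c\lam$ has roots exactly when $c\ge c_0$. We call them $0\le\lam_-\le\lam_+$. They coincide exactly when $c=c_0$, and $\lam_-=0$ exactly when $r=0$, in which case $c_0=0$.

\begin{lem}[Maximum Principle]\label{MP}
Let $\Omega\subset\R^{n+1}$ be open and $V$ bounded. Let $Z>0$ grow at most exponentially and satisfy $(L+V)Z\le-\kappa Z$ in $\Omega$. Suppose that $(L+V)h\ge0$ where $h>0$, that $h\le CZ$ in $\Omega$, and that $h\le0$ on $\partial\Omega$. Then $h\le0$ in $\Omega$. The same holds if a bounded drift is added to $L$.
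\end{lem}

\pf For $t\ge t_0$, comparison gives $h\le Ce^{-\kappa(t-t_0)}Z$. Let $t_0\to-\infty$. \epf

We also use two standard facts. A nonnegative entire solution of $(L+V)h=0$ of exponential growth is positive or identically zero, by the strong maximum principle and forward uniqueness. And a wave is bounded away from $0$ and $1$ on every slab, by Harnack's inequality.

\subsection{Construction of Fronts}

\begin{lem}\label{super}
Suppose (\ref{e1}) has a supersolution $0<\bar u\le1$ that tends uniformly to $0$ as $s\to-\infty$ and has positive infimum on each half-space $\{s\ge\sigma\}$. Then there is a $\Sigma$-periodic front of speed $c$.
\end{lem}

\pf First, an entire solution $0\le u\le1$ is a wave if
\be
\tau_\gamma u\ge u\ \text{ for }\gamma\in\Lambda,\ s(\gamma)>0,\qquad u(0)\le\tfrac12\le u(\omega). \label{ord}
\ee
Indeed, $\tau_{j\omega}u$ converges monotonically as $j\to\pm\infty$, and the ordering makes the limits periodic. Averaging (\ref{e1}) shows that $f$ vanishes on their ranges, so they are the constants $1$ and $0$. The ordering also gives uniform convergence as $s\to\pm\infty$.

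Solve (\ref{e1}) in $\{s>0,\ t>t_0\}$ with the value $\eps\in(0,1)$ on the parabolic boundary. As $t_0\to-\infty$, the solutions increase to a solution $u_\eps$ in $\{s>0\}$. It lies below every supersolution that is at least $\eps$ in $\{s\ge0\}$. Hence $\tau_\gamma u_\eps\ge u_\eps$ for $\gamma\in\Sigma$ with $s(\gamma)\ge0$, and as above $u_\eps\to1$ as $s\to+\infty$. Also, for each $j$ we have $u_\eps\le\tau_{-j\omega}\bar u$ when $\eps$ is small, so $u_\eps\to0$ locally as $\eps\to0$. We can therefore choose $j_\eps\to\infty$ with $u_\eps(j_\eps\omega)\le\frac12\le u_\eps((j_\eps+1)\omega)$. A limit $u$ of $\tau_{j_\eps\omega}u_\eps$ satisfies (\ref{ord}). The required front is given by
\[
u^\xi=\sup\{\tau_\gamma u:\ \gamma\in\Sigma,\ s(\gamma)\le\xi\},\qquad U(\sigma,z)=u^{\sigma-s(z)}(z),
\]
since each $u^\xi$ is a monotone limit of translates of $u$ and $\tau_\gamma u^\xi=u^{\xi+s(\gamma)}$. \epf

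\noindent{\it Proof of Theorem \ref{T1}:} The choice $W=(1+e^{-\sigma})^{-1}$ shows that $c^*<\infty$. If $c>c^*$, some $W(s(z),z)$ is a supersolution, so a front exists.

Conversely, let $U$ be a front of speed $c$. Put $F(\sigma)=(1+e^{-\sigma/\delta})^{-1}$ and $W=F'*U$, with convolution in $\sigma$. The leaves have uniformly bounded derivatives, so $W$ is smooth, and
\[
\mathcal LW-cW_\sigma=-F'*f(U).
\]
Integration over $\sigma$ and a period cell gives $c>0$. Since $\min(F,1-F)\le2\delta F'$,
\[
\int|U(\sigma')-U(\sigma)|F'(\sigma-\sigma')\,d\sigma'=\int\min(F,1-F)(\sigma-\sigma')\,dU(\sigma')\le2\delta W_\sigma .
\]
It follows that
\be
\mathcal LW+f(W)\le(c+4\delta\|f'\|_\infty)W_\sigma, \label{moll}
\ee
and so $c\ge c^*$. By Lemma \ref{super}, the speed of any wave is also at least $c^*$.

We now know that $c^*\ge0$. Take waves satisfying (\ref{ord}) with speeds decreasing to $c^*$. A limit satisfies (\ref{ord}) for $c=c^*$. So a front of speed $c^*$ exists, and $c^*>0$. The bound $c^*\ge c_0$ is part of Lemma \ref{perron} below. If $f(u)\le ru$, apply Lemma \ref{super} with $c=c_0$ and $\bar u=\min(1,\psi_{\lam_-})$. \epf

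\section{Uniqueness and Continuity of Fronts}

We call a wave $u$ {\it admissible} if for every $\eta>0$ there is a $\rho$ such that each point of $\{s=0\}$ lies within distance $\rho$ of some $\gamma\in\Sigma$ with
\be
0\le s(\gamma)\le\eta,\qquad \tau_\gamma u\ge u. \label{adm}
\ee
Every leaf of a front is admissible. To see this, take a nearby point of $\Lambda$ and add one of finitely many lattice vectors to bring $s$ into $[0,\eta]$. A wave is also admissible if it is invariant under a lattice of rank $n$ in $\Sigma\cap\{s=0\}$. This includes all solutions, monotone or not, of the front problems in \cite{NX} and, for steady flows, in \cite{BH}.

\begin{theo}[Uniqueness and Continuity]\label{T2}
Let $c\ge c^*$, and assume (A), (B) or (C). Then there is a continuous $\Sigma$-periodic front $U$, strictly increasing in $\sigma$, whose leaves are exactly the admissible waves of speed $c$.
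\end{theo}

Thus any other front has leaves $u^{\varphi(\xi)}$, where $\varphi$ is nondecreasing and commutes with translations by $s(\Lambda)$. If $s(\Lambda)$ is dense, as in (B), then $\varphi$ is a translation. If $s(\Lambda)$ is discrete, every such relabeling gives a front, so nothing more can be true. For the shear flow problem of \cite{NX}, the theorem says that the solution of each speed $c\ge c^*$ is increasing and unique up to translation.

The proof is preceded by a study of the leading edge. Unless stated otherwise, $o(\cdot)$ and $O(\cdot)$ refer to $s\to-\infty$ and are uniform. We call a function {\it flat} if, for each $R$, its oscillation on $\{|s-\sigma|\le R\}$ tends to $0$ as $\sigma\to-\infty$.

\subsection{Decay at the Leading Edge}

\begin{lem}\label{perron}
Let $u$ be an admissible wave. Then $c\ge c_0$, and $\log(u/\psi_\lam)$ is flat for some $\lam=\lam(u)\in\{\lam_-,\lam_+\}$. In particular $\log u=(\lam+o(1))s$.
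\end{lem}

\pf We have
\be
u(z)\le Cu(z')\qquad\text{if }|s(z)-s(z')|\le1. \label{H}
\ee
Indeed, choose $\gamma$ as in (\ref{adm}) so that $z+\gamma$ is at bounded distance from $z'$ and at least one time unit earlier, and apply Harnack's inequality.

Let $\mathcal W$ be the set of limits of $\tau_\gamma u/u(\gamma)$ as $s(\gamma)\to-\infty$, $\gamma\in\Lambda$. It is compact and invariant under normalized lattice translations. Its elements are positive, solve $(L+r)w=0$, and satisfy (\ref{H}).

Fix $\gamma\in\Lambda$, and let $a$ be the maximum of $w(z+\gamma)/w(z)$ over $w\in\mathcal W$ and all $z$. A maximizer satisfies $\tau_\gamma w\equiv aw$, by the strong maximum principle. The maximizers again form a compact invariant set. Repeating the argument with the vectors of a basis of $\Lambda$, we find a maximizer $w$ for which $\log w$ is linear plus periodic. By (\ref{H}), the linear part is $\lam s$ for some $\lam$. So $w$ is a multiple of $\psi_\lam$, $\mu(\lam)=c\lam$, and $a=e^{\lam s(\gamma)}$. In particular $c\ge c_0$. The same argument applies to the minimum.

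If $c>c_0$, fix $\lam'\in(\lam_-,\lam_+)$ and put $M(\sigma)=\sup_{s=\sigma}u/\psi_{\lam'}$. By Lemma \ref{MP}, on any interval near $-\infty$ the function $M$ is largest at an endpoint. So $M$ is monotone near $-\infty$. By (\ref{H}), $\mathcal W$ then cannot contain multiples of both $\psi_{\lam_-}$ and $\psi_{\lam_+}$.

In all cases, therefore, the maximum and the minimum above agree, and $\mathcal W=\{\psi_\lam/\psi_\lam(0)\}$. So the oscillation of $\log(u/\psi_\lam)$ on balls of fixed radius tends to zero. For $\gamma$ as in (\ref{adm}) we have $u/\psi_\lam\le e^{\lam\eta}\tau_\gamma(u/\psi_\lam)$. As $\eta$ is arbitrary, the conclusion extends from balls to slabs. \epf

When $\lam(u)=0$, this does not locate the level sets of $u$. For that case let
\[
G(u)=\int_{1/2}^u\frac{dv}{f(v)},\qquad X=\partial_\lam\psi_\lam|_{\lam=0}.
\]
Then $G$ maps $(0,1)$ onto $\R$, $X-s$ is $\Sigma$-periodic, and $LX=-c$. Since $r=0$,
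\be
G^{-1}(G(u)+a)=u+(a+o(1))f(u)\qquad\text{as }u\to0,\text{ for bounded }a. \label{Ginv}
\ee

\begin{lem}\label{deg}
If $u$ is admissible and $\lam(u)=0$, then $cG(u)-X$ is flat and $\nabla u=O(f(u))$.
\end{lem}

\pf Fix $\psi=\psi_{\lam_+/2}$ and $p>1/c$, and let $\beta=(pc-1)/2$. For $X$ very negative, $k=G(u)-pX$ satisfies
\[
Lk+f'(u)\nabla(G(u)+pX)\cdot\nabla k=pc-1-p^2f'(u)|\nabla X|^2\ge\beta .
\]
Apply Lemma \ref{MP} with $Z=1$ and $V$ a small negative constant. On any interval near $-\infty$, the function $M(\sigma)=\sup_{X=\sigma}k$ is then largest at an endpoint.

Suppose that $k\le a$ on $\{X\le-N\}$, with $N$ large. The function $w=G^{-1}(pX+a-\beta(t-t_0))$ is a supersolution of (\ref{e1}) wherever it is small. Comparison in $\{X<-N,\ t>t_0\}$ gives $u-w\le C\psi$, with $C$ independent of $t_0$. Letting $t_0\to-\infty$ yields $u\le C\psi$, contrary to $\lam(u)=0$. So $M$ is unbounded above, and hence nonincreasing, near $-\infty$.

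Let $m(\sigma)$ and $D(\sigma)$ be the infimum and the oscillation of $u$ on $\{X=\sigma\}$. Put $F=f(m)$, $E=D+F$ and $\tilde u=(u-m(\sigma))/E(\sigma)$. Since $Lu\le0$, Lemma \ref{MP} with $Z=\psi$ gives $\tilde u\ge0$ on $\{X\ge\sigma\}$. Now use (\ref{Ginv}) and the monotonicity of $M$ for each $p>1/c$. On $\{\sigma\le X\le\sigma+R\}$, with $R$ fixed and $\sigma\to-\infty$, we get
\[
0\le\tilde u\le\frac DE+\frac FE\,\frac{X-\sigma}{c}+o(1),\qquad L\tilde u=-\frac FE+o(1).
\]
So, after lattice translations, every limit of $\tilde u$ has the form
\be
\alpha Y/c+h\ \text{ on }\{Y>0\},\qquad Lh=0,\qquad 0\le h\le1-\alpha, \label{lim}
\ee
where $Y-X$ is constant and $\alpha$ is a limit of $F/E$. Here $h\ge0$ follows from $h\ge-\alpha Y/c$ and Lemma \ref{MP}.

Bounded entire solutions of $Lh=0$ are constant. Indeed, for $\gamma\in\Lambda$, a suitable limit of translates of $h$ has $\tau_\gamma h-h$ identically equal to the supremum of the original difference. Boundedness forces this supremum to be zero. So $h$ is periodic, hence constant. By compactness, the function $h$ in (\ref{lim}) has small oscillation on balls of a given radius that lie far from $\{Y=0\}$.

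Given $\eps\in(0,\frac14)$, use (\ref{adm}) with $\eta=c\eps/4$. For $z,z'$ on a level set of $X$, we have $u(z)\le u(z+\gamma)$, where $z+\gamma$ is at bounded distance from $z'$ and $X(z+\gamma)\le X(z')+\eta$. It follows that there is an $R$ such that, for all very negative $\sigma$,
\[
D(\sigma+R)\le\eps E(\sigma),\qquad F(\sigma)\le F(\sigma+R)+\eps E(\sigma).
\]
The second inequality uses only $f'(0)=0$ and the bound on $\tilde u$.

Suppose $D\ge4\eps F$ at $\sigma+R$. Then $F(\sigma)\le E(\sigma)/2$. Hence $D\ge F\ge4\eps F$ at $\sigma$, and $D(\sigma)\ge E(\sigma)/2\ge2D(\sigma+R)$. Iteration contradicts $D\le1$. Thus $D/F\to0$, so that $\alpha=1$ and $h=0$ in (\ref{lim}). The convergence holds in $C^1_{\rm loc}$, and both claims follow from (\ref{Ginv}). \epf

Suppose now that $\lam(u)=\lam_-=\lam$. Fix a small $\delta>0$, with $2\delta<\lam$ if $r>0$ and $\lam+\delta<\lam_+$ if $c>c_0$. For $s$ very negative, define three positive functions by the table
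\[
\begin{array}{l|ccc}
 &\Psi&\Theta&\Xi\\ \hline
r>0,\ c>c_0&\psi_\lam&\psi_{\lam+\delta}&\psi_{\lam+\delta}\\
r>0,\ c=c_0&-\partial_\lam\psi_\lam&\psi_\lam-\psi_{\lam+\delta}&\psi_{\lam+\delta}\\
r=0&f(u)&uf(u)&f(u)^2
\end{array}
\]
Extend them with cutoff functions of $s$ so that $\Psi\ge0$ and $\Theta,\Xi>0$ everywhere, and $\Psi=0$, $\Theta=\Xi=1$ for $s\ge0$. Then $\Theta=o(\Psi)$ and $(\Psi+\Theta)^2\le C\Xi$.

\begin{lem}\label{tail}
Let $u$ be admissible with $\lam(u)=\lam_-$, and let $V=f'(u)+O(\Psi)$. For $N$ large, depending on $V$ only through the constant in this bound, the following hold.

(i) $|(L+V)\Psi|\le C\Xi$ and $(L+V)\Theta\le-\kappa\Xi$ on $\{s\le-N\}$.

(ii) If $h$ is bounded above and $(L+V)h\ge0$ on $\{s\le-N\}$, $h\le o(\Psi)$, and $h\le0$ on $\{s=-N\}$, then $h\le0$ on $\{s\le-N\}$.

(iii) If $r>0$, then $u=A\Psi+O(\Theta)$ for a constant $A\ge0$, and $A>0$ if $c>c_0$.

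(iv) For $\gamma\in\Sigma$, $(\tau_\gamma u-u)/\Psi\to\theta(s(\gamma))$, where $\theta(\xi)=A(e^{\lam\xi}-1)$ if $r>0$ and $\theta(\xi)=\xi/c$ if $r=0$.
\end{lem}

\pf (i) If $r>0$, then $(L+r)\Psi=0$, $(L+r)\Theta=-\kappa\Xi$ and $V-r=O(e^{2\delta s})$. If $r=0$, use Lemma \ref{deg} and the identities
\[
(L+f'(u))\Psi=f''(u)|\nabla u|^2,\qquad (L+f'(u))\Theta=-f(u)^2+(2f'(u)+uf''(u))|\nabla u|^2 .
\]

(ii) For large $K$, $\Psi+K\Theta$ is a supersolution. Apply Lemma \ref{MP} on long slabs to $h-\eps(\Psi+K\Theta)$, with $Z=\Theta$, and let $\eps\to0$.

(iii) We have $|(L+r)u|\le Cu^2\le C\Xi$. Let $A_j$ and $A_j'$ be the infimum and supremum of $u/\Psi$ on $\{s=-j\}$. By Lemma \ref{perron}, $A_j'/A_j\to1$. Lemma \ref{MP} gives
\[
A_j\Psi-K(1+A_j)\Theta\le u\le A_j'\Psi+K\Theta\qquad\text{on }\{-j\le s\le-N\},
\]
with $K$ independent of $j$. Evaluating at a point where $\Psi>K\Theta$ shows that $A_j$ is bounded. Now let $j\to\infty$ along a subsequence. If $c>c_0$, then $A=0$ would contradict $\lam(u)=\lam_-$.

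(iv) This follows from (iii), or from Lemma \ref{deg} and (\ref{Ginv}). \epf

\subsection{Sliding and Comparison}

\begin{lem}[Comparison]\label{slide}
Let $U$ be a continuous, strictly increasing front, and $w$ a wave of the same speed. If $w\ge u^{\xi_0}$ on $\{s=\sigma\}$, then $w\ge u^{\xi_0}$ on $\{s\ge\sigma\}$. The same holds with $\le$ in place of $\ge$. The first assertion also holds for supersolutions $w$ as in Lemma \ref{super} that tend uniformly to $1$ as $s\to+\infty$.
\end{lem}

\pf Choose $N>\sigma$ so that $f'\le-\kappa$ on $[\inf_{s\ge N}w,1]$. For very negative $\xi$ we have $u^\xi\le w$ on the slab $\{\sigma\le s\le N\}$. Let $\xi_1$ be the largest $\xi\le\xi_0$ with this property. By Lemma \ref{MP} with $Z=1$, $h=w-u^{\xi_1}\ge0$ on all of $\{s\ge\sigma\}$. There $(L-C)h\le0$.

If $\xi_1<\xi_0$, then $h\ge\kappa$ on $\{s=\sigma\}$, because $U$ is continuous, periodic and strictly increasing. Lemma \ref{MP} gives $h\ge\kappa e^{-K(s-\sigma)}$ for large $K$. Since $U$ is uniformly continuous, $\xi_1$ could then be increased, a contradiction. The reverse inequality is proved in the same way, starting from large $\xi$ and choosing $N$ from $u^{\xi_0}$. \epf

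\begin{prop}\label{uniq}
Suppose $s(\Sigma)$ is dense and $U$ is a continuous $\Sigma$-periodic front. Then $U$ is strictly increasing, and every admissible wave $w$ of the same speed is one of its leaves.
\end{prop}

\pf Two leaves that touch coincide. Then $\xi\mapsto u^\xi$ would be constant on an interval and on its translates by $s(\Sigma)$, hence on $\R$. So $U$ is strictly increasing, and we may define $\xi(z)$ by $w(z)=u^{\xi(z)}(z)$. By Lemma \ref{slide},
\be
\inf_{s=\sigma}\xi\le\xi(z)\le\sup_{s=\sigma}\xi\qquad\text{if }s(z)\ge\sigma. \label{phase}
\ee
Each leaf lies between translates of $u^0$, so all leaves have the same exponent $\lam$. If $\lam(w)\ne\lam$, then $\xi$ tends uniformly to $+\infty$ or to $-\infty$ as $s\to-\infty$, which contradicts (\ref{phase}). So $\lam(w)=\lam$.

Put $g=\lam^{-1}\log$ and $\chi=\lam^{-1}\log\phi_\lam$ if $\lam>0$. Put $g=cG$ and $\chi=X-s$ if $\lam=0$. By Lemmas \ref{perron} and \ref{deg}, both $g(w)-s-\chi$ and $g(u^0)-s-\chi$ are flat. Let $J(\sigma,z)=g(U(\sigma,z))-\sigma-\chi(z)$. Since $U(s(z)+s(\gamma),z)=u^0(z+\gamma)$, density and continuity give
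\[
|J(\sigma,z)-J(\sigma',z')|\le o(1)(1+|\sigma-\sigma'|)\qquad\text{as }\sigma,\sigma'\to-\infty .
\]
Now $g(w)-s-\chi=\xi+J(s+\xi,z)$, and $s+\xi\to-\infty$ as $s\to-\infty$. Hence for $z,z'\in\{s=\sigma\}$,
\[
|\xi(z)-\xi(z')|\le o(1)(1+|\xi(z)-\xi(z')|).
\]
So the oscillation of $\xi$ on $\{s=\sigma\}$ tends to zero. By (\ref{phase}), $\xi$ is constant. \epf

In case (A), normalize $s(\nu)=1$. The front of Theorem \ref{T1} has $u^\xi=\tau_{\xi\nu}u^0$, so it is smooth, and $U_\sigma>0$ by the strong maximum principle. Proposition \ref{uniq} proves Theorem \ref{T2} in this case.

\subsection{Irrational Speeds}\label{irr}

Assume (B). By scaling we may take $T=1$, and we choose $\omega$ with $s(\omega)=\ell$. Let $U$ be the front of Theorem \ref{T1}. By Proposition \ref{uniq}, it suffices to show that $\xi\mapsto u^\xi$ has no jump, and after a translation we need only consider $\xi=0$. Let $u^\pm=\lim_{\xi\to0\pm}u^\xi$. These are admissible waves, and
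\[
h=u^+-u^-\quad\text{solves}\quad(L+V)h=0,\qquad V=\int_0^1f'(u^-+ph)\,dp .
\]
We suppose that $h>0$ and derive a contradiction.

For $m\in\Z$, choose $\gamma_m\in\Lambda$ with time component $m$ and $|s(\gamma_m)|\le\ell/2$. All functions below are periodic under the lattice $\Gamma\cap e^\perp$ of rank $n-1$. Modulo this lattice, the part of a slab with $m\le t\le m+1$ is at bounded distance from $\gamma_m$. The letter $q$ denotes a denominator of a continued fraction convergent of $c/\ell$. Thus $|s(\gamma_q)|\le\ell/q$, and any $q$ consecutive multiples of $c$ are $\ell/(2q)$-separated and $2\ell/q$-dense modulo $\ell$.

\begin{lem}[Bounded Distortion]\label{dist}
For $\eps>0$ and any $q$ consecutive integers $m$,
\[
\sum_m\ \sup_{m\le t\le m+1}\ \sup_x\,(u^\eps-u^{-\eps})\le C(1+q\eps).
\]
Moreover, $\sup_xh\to0$ as $t\to\pm\infty$.
\end{lem}

\pf By Harnack's inequality, the $m$th term is at most
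\[
C\sum_{j\in\Z}\big[U(s(\gamma_{m+2})+j\ell+\eps,0)-U(s(\gamma_{m+2})+j\ell-\eps,0)\big].
\]
As $j$ and $m$ vary, these intervals of length $2\eps$ cover each point at most $1+4q\eps/\ell$ times. The total variation of $U(\cdot,0)$ is one, which gives the bound. For $h$, the brackets are replaced by the jumps of $U(\cdot,0)$ at distinct points, so the sum over all $m\in\Z$ converges. \epf

Consequently, for $\gamma\in\Lambda$ with $|s(\gamma)|\le2\ell/q$,
\be
\int_a^{a+q}\sup_x|\tau_\gamma V-V|\,dt\le C, \label{D}
\ee
with $C$ independent of $a$ and $q$.

If $\lam(u^-)=\lam_-$, then $h=o(\Psi)$ by Lemma \ref{tail}(iv), because $h\le\tau_\gamma u^--u^-$ whenever $s(\gamma)>0$. If moreover $c>c_0$, Lemma \ref{tail}(ii) gives $h\le C\psi_{\lam'}$ for each $\lam'\in(\lam_-,\lam_+)$. This last bound is immediate if $\lam(u^-)=\lam_+>\lam_-$.

\medskip
\noindent{\bf The case $c>c_0$.} Fix $\psi=\psi_{\lam'}$ with $\lam'\in(\lam_-,\lam_+)$, and put $\|w\|_t=\sup_x|w|/\psi$ at time $t$. By the above, $\|h\|_t\to0$ as $t\to\pm\infty$. Let $W_m$ solve $(L+V)W_m=0$ for $t>m$, with $W_m=\psi$ at $t=m$. Then $P(m,t)=\|W_m\|_t$ is the norm of the evolution operator. So $P$ is submultiplicative, and $P(m,t)\le e^{C(t-m)}$.

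By subadditivity, $\vartheta=\lim_{k\to\infty} k^{-1}\log\sup_mP(m,m+k)$ exists. Given $m$ and $q$, choose $m'\in[m,m+q)$ with $|s(\gamma_{m'})|\le2\ell/q$. By (\ref{D}),
\[
P(m,m+k+q)\le e^{Cq}P(m',m'+k)\le e^{Cq+Ck/q}P(0,k).
\]
Letting $k\to\infty$ and then $q\to\infty$, we obtain
\be
k^{-1}\log P(0,k)\to\vartheta . \label{rate}
\ee
Since $V$ tends to $r$ and to $f'(1)<r$ at the two ends, there are $\beta>0$ and a slab $S$ such that $(L+V)\psi\le-2\beta\psi$ outside $S$. Comparison outside $S$ gives
\be
P(m,k)\le\max\Big\{e^{-\beta(k-m)},\ \sup_{S\cap\{m\le t\le k\}}e^{-\beta(k-t)}W_m/\psi\Big\}. \label{loc}
\ee
The proofs of (\ref{D}), (\ref{rate}) and (\ref{loc}) do not use $h>0$.

Now $h>0$ and (\ref{D}) imply
\be
P(0,q)\ge\kappa P(-q,0)\ge\kappa\|h\|_0/\|h\|_{-q}\to\infty. \label{grow}
\ee
In particular $\vartheta\ge0$. By (\ref{rate}), for large $k$ the maximum in (\ref{loc}) with $m=0$ is attained in $S$ at a time $k-o(k)$, and there $W_0\ge e^{-o(k)}$. Harnack's inequality then gives $W_0\ge e^{-o(t)}$ throughout $S$ as $t\to\infty$. Therefore
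\[
\underline w=\big(\tfrac12+e^{-\beta t/3}\big)W_0-e^{-\beta t}\psi
\]
satisfies $(L+V)\underline w\ge\frac\beta3e^{-\beta t/3}W_0-Ce^{-\beta t}1_S\ge0$ for $t\ge t_0$, if $t_0$ is large.

At time $t_0$ we have $\limsup_{|s|\to\infty}W_0/\psi\le e^{-2\beta t_0}$. So $\underline w$ is negative outside a slab at that time, and $\underline w\le Ch$ at $t=t_0$. By comparison, $\underline w\le Ch$ for all $t\ge t_0$. Hence $P(0,t)\to0$, which contradicts (\ref{grow}).

\medskip
\noindent{\bf The case $c=c_0$.} Here $r>0$ and $\lam=\lam_\pm$. There is no exponential damping at the leading edge, and we compare $h$ with its translates along a parabola instead. Let $\psi=\psi_\lam$ and $\tilde h=h/\psi$, so that $(\tilde L+V-r)\tilde h=0$.

{\it Step 1: for each $K$ and all large $R$,}
\be
\tilde h(z)\le C_K\tilde h(z')\quad\text{if}\quad|s(z)+R|,\ |s(z')+R|\le\ell,\quad R^2\le t'-t\le KR^2. \label{LH}
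\ee
Write $\tilde L=\Delta+b\cdot\nabla-\partial_t$. Let $\varrho>0$ be the periodic null function of $\tilde L^*$, normalized to have spatial mean one. The equation $\tilde Lw=0$ reads
\[
\varrho w_t+j\cdot\nabla w=\nabla\cdot(\varrho\nabla w),\qquad j=\nabla\varrho-\varrho b,\qquad\varrho_t+\nabla\cdot j=0 .
\]
Moser's construction \cite{M} gives diffeomorphisms $x'=\Phi(x,t)$ with Jacobian $\varrho$ and with $\Phi-x$ smooth and periodic. In the new variables the equation is $w_t+b'\cdot\nabla w=\nabla\cdot(A\nabla w)$, with $A$ periodic and uniformly elliptic, and $b'$ periodic and divergence free.

Write $b'$ as its spatial mean $\bar b(t)$ plus the divergence of a periodic skew matrix. Absorb that matrix into $A$, and put $x''=x'-\int_0^t\bar b$. The equation becomes $w_t=\nabla\cdot(A\nabla w)$. By (\ref{dv}), $\partial_\lam v$ is a solution, and it equals $s$ plus a periodic function. Averaging its equation shows that $\bar b\cdot e$ has mean $-c$. Hence $x''\cdot e-s$ is bounded.

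For $w_t=\nabla\cdot(A\nabla w)+V_0w$, with $A$ bounded and uniformly elliptic and $|V_0|\le R^{-2}$, Harnack's inequality holds on parabolic cylinders of size $R$ with a constant independent of $R$ \cite{AS}. On $\{s\le-R/4\}$, the potential $V-r$ is exponentially small in $R$. This proves (\ref{LH}).

{\it Step 2: an upper bound.} The functions $H_m=\tau_{\gamma_m}h$ are distinct jumps of $\xi\mapsto u^\xi$, so their sum is at most one. A finite sum of them is $o(\Psi)$ and solves a linear equation with potential $r+O(\Psi)$, with a uniform constant. By Lemma \ref{tail}(ii),
\be
\sum_mH_m\le C\Theta\le C\psi\qquad\text{on }\{s\le-N\}. \label{sum}
\ee
Using (\ref{LH}) for the terms with $R^2\le m\le2R^2$, we find that $\tilde h\le Cs^{-2}$ for $s$ very negative.

{\it Step 3: a lower bound.} Let $H=\sum_m{\rm sech}((t+m)/R^2)H_m$. On $\{s\le-N\}$, this is a supersolution for the operator $L+r-R^{-2}-C\Psi$. Also $H\ge\kappa$ on $\{s=-N\}$, uniformly in $R\ge1$. Since $\mu''(\lam)>0$, there is a $K_0$ such that $w=\psi_{\lam+K_0/R}+\psi_{\lam+\delta}$ is a subsolution for the same operator, for a fixed large $N$ and all large $R$. Lemma \ref{MP} with $Z=\psi$ gives $H\ge\kappa w$.

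So $H(z)\ge\kappa\psi(z)$ at a point $z$ with $t=0$ and $s=-R$. By (\ref{sum}), the terms with $|m|>K_1R^2$ contribute at most half of this, for a large constant $K_1$. Hence $\tilde h(z+\gamma_m)\ge\kappa R^{-2}$ for some $|m|\le K_1R^2$. By (\ref{LH}),
\[
\tilde h\ge\kappa s^{-2}\quad\text{on}\quad\Pi=\{s=-\sqrt{t/K_2},\ t\ge t_0\},\qquad K_2=K_1+1,
\]
for some large $t_0$. Together with Step 2, this gives $\tau_{-\gamma_q}h\le Ch$ on $\Pi$, with $C$ independent of $q$.

{\it Step 4.} Choose $N'>0$ and $\beta>0$ with $V\le-\beta$ for $s\ge N'$. Let $\zeta(s)\ge0$ be smooth, zero for $s\le N'$ and one for $s\ge N'+1$. A Harnack chain of length $O(\sqrt t)$ from $\Pi$ gives $h\ge e^{-C\sqrt t}$ on $\{N'\le s\le N'+1,\ t\ge t_0\}$. So for large $K$,
\[
\bar h=K(2-e^{-\beta t/2})h+e^{-\beta(t-t_0)}\zeta(s)
\]
satisfies $(L+V)\bar h\le0$ in $\{t>t_0,\ s>-\sqrt{t/K_2}\}$. For $K$ large, independently of $q$, it dominates $\tau_{-\gamma_q}h$ on the parabolic boundary of this region. By (\ref{D}), $\tau_{-\gamma_q}h\le C\bar h$ in the region up to time $q$. At the point $\gamma_q$ this says
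\[
h(0)\le C\big(h(\gamma_q)+e^{-\beta q}\big)\to0,
\]
a contradiction. This proves Theorem \ref{T2} in case (B).

\subsection{Reactions with $f'\le f'(0)$}\label{caseC}

Assume (C). Then $r>0$, so $\Psi,\Theta,\Xi$ do not depend on a wave. Let $\lam=\lam_-$. Suppose $V$ is bounded, $V\le r$ everywhere, and $V\le-\beta<0$ for $s\ge N$. We claim that there is a function $Z$ with
\be
\kappa\Theta\le Z\le C\Theta,\qquad(L+V)Z\le-\Xi\qquad\text{in }\R^{n+1}. \label{Z}
\ee
Let $Z_0=\psi_{\lam+\delta}$ if $c>c_0$, and $Z_0=\psi_\lam-\eta\psi_{\lam+\delta}$ if $c=c_0$. Let $K=2\sup_{s\le N}(\psi_\lam+\psi_{\lam+\delta})$. Choose $N'$ large and then $\eta>0$ small, so that $Z_0>K$ on $\{s=N'\}$ and $\eta\psi_{\lam+\delta}\le\psi_\lam/2$ on $\{s\le N'\}$. The function equal to $\min(Z_0,K)$ for $s\le N'$ and to $K$ for $s\ge N'$ has a multiple that satisfies (\ref{Z}).

It follows that for any two waves of speed $c$,
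\be
u_1-u_2\le o(\Psi)\quad\Longrightarrow\quad u_1\le u_2. \label{cmp}
\ee
Indeed, $u_1-u_2$ solves a linear equation with such a $V$, and $\Psi+CZ$ is a supersolution of it. The function $u_1-u_2-\eps(\Psi+CZ)$ is negative on some half-space $\{s\le\sigma\}$. It is nonpositive on $\{s\ge\sigma\}$ by Lemma \ref{MP}.

No wave is $o(\Psi)$, since (\ref{cmp}) would give $\tau_\omega u\le u$. So by Lemmas \ref{perron} and \ref{tail}, each admissible wave equals $A\Psi+O(\Theta)$ for some $A>0$, and by (\ref{cmp}) it is determined by $A$.

Conversely, let $A>0$. By translation, there is an admissible wave $u_1$ with a constant smaller than $A$. On $\{s\le-N\}$, put
\[
\underline u=\max(u_1,A\Psi-K\Theta),\qquad\bar u=\min(1,A\Psi+K\Theta),
\]
and put $\underline u=u_1$, $\bar u=1$ elsewhere. We have $ru-Cu^2\le f(u)\le ru$ and $\Psi^2\le C\Xi$. So for large $K$, these are an ordered pair of sub- and supersolutions. Solving from the data $\underline u$ at time $t_0\to-\infty$ gives a wave asymptotic to $A\Psi$.

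Let $u^\xi$ be the wave with $A=e^{\lam\xi}$. By (\ref{cmp}), $u^\xi$ increases strictly with $\xi$, and $\tau_\gamma u^\xi=u^{\xi+s(\gamma)}$ for $\gamma\in\Sigma$. The one-sided limits at any $\xi$ are also asymptotic to $e^{\lam\xi}\Psi$, so they equal $u^\xi$. Thus $U(\sigma,z)=u^{\sigma-s(z)}(z)$ is the required front, and Theorem \ref{T2} is proved. \epf

\section{Smoothness of Fronts}

\begin{theo}[Regularity]\label{T3}
In cases (A) and (C), and in case (B) with $c>c^*$, the front $U$ constructed in section 3 is a $C^\infty$ solution of (\ref{e3}), and $U_\sigma>0$.
\end{theo}

Case (A) was treated after Proposition \ref{uniq}. In the other cases, it suffices to work near the leaf $u=u^0$. Let $V=f'(u)$, and let $Q(t,t')$ be the evolution operator of $(L+V)w=0$.

\begin{lem}\label{inv}
In case (C), and in case (B) with $c>c^*$, we have $\lam(u)=\lam_-$ and $(u^\xi-u)/\Psi\to\theta(\xi)$ for all $\xi$, with $\theta'(0)>0$. Moreover, there is a function $Z$ satisfying (\ref{Z}).
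\end{lem}

\pf In case (C), this was shown in section \ref{caseC}. Assume (B) and $c>c^*$.

Mollify a front $U^*$ of speed $c^*$ as in (\ref{moll}). This gives a supersolution $w=W(s(z),z)$ for the speed $c$, with $W\ge U^*/2$. The exponent of $U^*$ is at most $\lam_+(c^*)<\lam_+(c)$. If $\lam(u)=\lam_+(c)$, then $w/u^\xi\to\infty$ as $s\to-\infty$, and Lemma \ref{slide} gives $w\ge u^\xi$ for every $\xi$. This is absurd, so $\lam(u)=\lam_-$. The limit $\theta(\xi)$ follows from Lemma \ref{tail}, density and monotonicity.

We use the notation of section \ref{irr}, with $\psi=\psi_{\lam_-+\delta}$, and show that $\vartheta<0$. The function $w=u^{1/q}-u$ solves $(L+V_q)w=0$, with $|V_q-V|\le Cw=O(\Psi)$ uniformly in $q$. Fix $K$ so that $\Psi-K\Theta<0$ on $\{s=-N\}$ and $(L+V_q)(\Psi-K\Theta)\ge\Xi$ on $\{s\le-N\}$. Let $\underline w=(\Psi-K\Theta)^+$ there, and $\underline w=0$ elsewhere. By Lemma \ref{tail}(ii), the function $y=w/\theta(1/q)-\underline w$ satisfies
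\[
0\le y\le Cqw,\qquad(L+V_q)y\le-\kappa1_{S'}
\]
for a fixed slab $S'$.

By Lemma \ref{dist}, the evolution operators for $V$ and $V_q$ are comparable on the time interval $[-1,q]$. Also $Q(t',t'-1)1_{S'}\ge\kappa1_S$. So Duhamel's formula gives
\[
\int_0^tQ(t,t')1_S\,dt'\le Cqw,\qquad0\le t\le q .
\]
On the other hand, by the choice of $S$,
\[
W_m\le e^{-\beta(t-m)}\psi+C\int_m^te^{-\beta(t'-m)}Q(t,t')1_S\,dt'.
\]
Summing, and using Lemma \ref{dist} again,
\[
\sum_{0\le m\le k\le q}W_m(\gamma_k)\le Cq+Cq\sum_{k=0}^qw(\gamma_k)\le Cq .
\]
By (\ref{loc}) and Harnack's inequality, $P(m,m+j)\le C\sum_{i=0}^{j+1}e^{-\beta(j-i)}W_m(\gamma_{m+i})$. Hence
\[
\sum_{j=1}^J\ \sum_{m=0}^{q-J-1}P(m,m+j)\le Cq,
\]
with $C$ independent of $J$ and $q$.

Suppose $\vartheta\ge0$. Fix $J$ and $j$, and let $q\to\infty$. Group the terms of the inner sum by the residue of $m$ modulo $j$. Submultiplicativity and (\ref{rate}) show that their product is at least $e^{-o(q)}$. By the inequality of arithmetic and geometric means, the inner sum is at least $(1-o(1))q$. So $J\le C$ for every $J$, which is false. Thus $\vartheta<0$.

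Let $\zeta(s)\ge0$ be smooth, compactly supported, and equal to one on a large interval. Since $\vartheta<0$, the function $Y=\int_{-\infty}^tQ(t,t')\zeta\,dt'$ satisfies $0\le Y\le C\psi$ and $(L+V)Y=-\zeta$. It is bounded as $s\to+\infty$, by Lemma \ref{MP} with $Z=\psi$ applied to $Y$ minus a constant. Also $\psi=O(\Theta)$; when $r=0$, this holds because $\nabla\log\Theta\to0$ by Lemma \ref{deg}. So $Y\le C\Theta$, and a multiple of $\Theta+CY$ satisfies (\ref{Z}). \epf

\noindent{\it Proof of Theorem \ref{T3}:} Let $E_\Theta$ and $E_\Xi$ be the Banach spaces of continuous functions with the norms $\sup|h|/\Theta$ and $\sup|h|/\Xi$. By (\ref{Z}), the formula $\mathcal RF=\int_{-\infty}^tQ(t,t')F\,dt'$ defines a bounded operator from $E_\Xi$ to $E_\Theta$, with $(L+V)\mathcal RF=-F$.

Extend $f$ to a smooth function of compact support. For $w=a\Psi+h$, the function $u+w$ solves (\ref{e1}) if
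\[
h=\mathcal R\Big[a(L+V)\Psi+w^2\int_0^1(1-p)f''(u+pw)\,dp\Big].
\]
By Lemma \ref{tail}(i) and the bound $(\Psi+\Theta)^2\le C\Xi$, the right side is a smooth map from $\R\times E_\Theta$ to $E_\Theta$. Its derivative in $h$ vanishes at the origin. The implicit function theorem gives a smooth curve of solutions $h_a$ with $h_0=0$.

For small $a$, the solution $\hat u=u+a\Psi+h_a$ is positive, because $\Psi+\Theta\le Cu$. It is uniformly close to $u$. Since $f'(1)<0$, comparison with the ODE $v'=f(v)$ shows that $\hat u\le1$, and that every limit of translates of $\hat u$ as $s\to+\infty$ equals $1$. So $\hat u$ is a wave, and $(\hat u-u)/\Psi\to a$.

If $a=\theta(\xi)$, Lemmas \ref{inv} and \ref{slide} give $u^{\xi-\eta}\le\hat u\le u^{\xi+\eta}$ for all $\eta>0$. Hence $\hat u=u^\xi$. Thus $\xi\mapsto u^\xi$ is smooth in the uniform norm, and $U$ is smooth by parabolic estimates. Finally, $\partial_\xi u^\xi|_{\xi=0}$ is a nonnegative solution of the linearized equation that is asymptotic to $\theta'(0)\Psi$. So it is positive. \epf

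\section{Resonant Flows without Continuous Fronts}

\begin{theo}[Sharpness]\label{T4}
Let $e=e_1$, and suppose that $f'(u)>f'(0)$ for some $u$. Then there is a flow $B$ as in section 1, with period $\ell$ in $x_1$ and period $T$ in time, such that $c=\ell/T$ satisfies $c\ge c^*$ and $c>c_0$, and no front of speed $c$ is continuous. If $f(u)>f'(0)u$ for some $u$, the flow can be chosen so that also $c=c^*$.
\end{theo}

The flow is a train of long, strongly stirred cells that travels at speed $c$. In the moving frame it acts like a chain of stirred tanks with flushing rate $d=c/\ell$. The steady states of such a chain obey $u_{j-1}=u_j-f(u_j)/d$, and for $r<d<\max f'$ this relation is not monotone. The proof implements this picture with perturbed test functions \cite{E}.

\subsection{The Flow and an Upper Barrier}

Let $K=\max|f'|$, and choose $d>r$ as follows. If $f(\theta)>r\theta$ for some $\theta\in(0,1)$, take $d<f(\theta)/\theta$. Otherwise, take $d<d'$ with $f'\ge d'$ on an open interval $J\subset(0,1)$. We shall choose $c$ large, then $M$ large, then $k$ large.

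Put $\ell=c/d$ and $T=1/d$. Let $a(s)$ be smooth and $\ell$-periodic, with $a=0$ on $[-2,2]$ and $a=M$ on $I=[3,\ell-3]$. With $s=x_1+ct$ and $y=x_2$, define
\[
B=\big(ka(s)\cos ky,\ -a'(s)\sin ky,\ 0,\dots,0\big),\qquad\Gamma=\ell\Z\times\tfrac{2\pi}k\Z\times\Z^{n-2}.
\]
This flow is divergence free and has mean zero. For a function $\varphi(s)$, put
\[
\varphi^{[k]}=\varphi+\frac{a\varphi'}k\cos ky+\frac{a^2\varphi''}{8k^2}\cos2ky .
\]
Direct substitution gives, as $k\to\infty$,
\be
L\varphi^{[k]}=L_0\varphi+O\Big(\frac1k\sum_{j\le4}|\varphi^{(j)}|\Big),\qquad L_0\varphi=(D\varphi')'-c\varphi',\quad D=1+\frac{a^2}2. \label{hom}
\ee

Choose $\eps>0$ with $r'=(1-2\eps)d>r$. Take the $\ell$-periodic sawtooth equal to $(1-\eps)c-r's$ on $[0,\ell)$. Let $R$ be its mollification by a kernel supported in $[-1,1]$ and bounded by one. Then $\eps c\le R\le(1-\eps)c$ and $R'\le c$, and $R'=-r'$ outside $[-1,1]+\ell\Z$. The function $\varphi=\exp\int_2^sR/D$ satisfies
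\[
L_0\varphi/\varphi=R'-R(c-R)/D .
\]
On $[-2,2]+\ell\Z$, this is at most $c-\eps(1-\eps)c^2$, which is at most $-K$ for large $c$. It is at most $-r'$ everywhere.

For $s\le1$ we have $\varphi\le e^{-\eps c}$, so $f(\varphi^{[k]})\le\frac12(r+r')\varphi^{[k]}$ there for large $c$ and $k$. On $[1,2]$ we have $\varphi^{[k]}=\varphi$ and $L\varphi\le-K\varphi$. So the function equal to $\varphi^{[k]}$ for $s\le2$ and to $1$ for $s\ge2$ is a supersolution of (\ref{e1}). Lemma \ref{super} gives $c^*\le c$.

Moreover, $\varphi^{[k]}$ is $e^{\lam s}$ times a positive periodic function for some $\lam>0$, and $(L+r)\varphi^{[k]}<0$. At a minimum of $\varphi^{[k]}/\psi_\lam$ we find $\mu(\lam)<c\lam$. Hence $c_0<c$.

\subsection{Reactions with $f(\theta)>f'(0)\theta$}

For large $c$ we have $c\theta+2<f(\theta)(\ell-6)$. So there is a smooth function $F$ on $[-2,\infty)$ with
\[
F\le-1\text{ and }F'<0\text{ on }[-2,3],\qquad F'<f(\theta)\text{ on }I,\qquad F=c\theta\text{ for }s\ge\ell-3 .
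\]
Let $\varphi$ solve $D\varphi'=c\varphi-F$, with $\varphi=\theta$ for $s\ge\ell-3$. Then $L_0\varphi=-F'$.

As $M\to\infty$, $\varphi\to\theta$ uniformly on $I$. We fix $M$ so that $0<\varphi<1$ and $f(\varphi)>F'$ on $I$. At points of $[-2,3]$ where $\varphi\ge0$, we have $D\varphi'\ge1$. Since $D=1$ on $[-2,2]$ and $\varphi(3)<1$, it follows that $\varphi(-2)<0$ and $\sup\varphi<1$.

Let $\underline u=(\varphi^{[k]})^+$ for $s\ge-2$, and $\underline u=0$ for $s\le-2$. By (\ref{hom}), for large $k$ this is a subsolution of (\ref{e1}), strict where it is positive, and $\sup\underline u<1$.

Any wave has a translate that lies above $\underline u$ at $t=0$, and hence for all $t>0$. This is impossible if its speed is less than $c$. So $c^*=c$. If a continuous front of speed $c$ existed, there would be a least $\xi$ with $u^\xi\ge\underline u$. Slabs are compact modulo $\Lambda\cap\{s=0\}$, so this leaf would touch $\underline u$ at a point where $\underline u>0$. That contradicts strictness.

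\subsection{Reactions with $f(u)\le f'(0)u$}

Here $r>0$. Suppose that a continuous front of speed $c$ exists for arbitrarily large $k$.

We first show that each leaf $u$ depends only on $(s,y)$. By continuity, other leaves decrease to $u$. By Harnack's inequality and periodicity, a subsequence of the normalized differences converges to a solution $w>0$ of $(L+f'(u))w=0$, periodic under $\Lambda\cap\{s=0\}$.

Let $\nu=(-ce_1,1)$, or $\nu=(e_j,0)$ with $j\ge3$. Then $h=\partial_\nu u$ solves the same linear equation and has mean zero along $\nu$. Since $\partial_\nu\Psi=0$, Lemmas \ref{perron} and \ref{tail}(iii) and Schauder estimates give $h=O(\psi_{\lam_-+\delta})$. Let $\alpha\ge0$ be the maximum of $h/w$ on a wide slab. Apply Lemma \ref{MP} on the two remaining half-spaces, with $Z=\psi_{\lam_-+\delta}$ and $Z=1$. It gives $h\le\alpha w$ everywhere. By the strong maximum principle $h=\alpha w$, so $h=0$.

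Next fix $\theta_1<\theta_2$ in $J$. By continuity, there are ordered leaves whose $y$-averages at $s=3$ are $\theta_1$ and $\theta_2$. Multiply their equations by $u\zeta(s)$, where $\zeta$ is a cutoff that varies only where $a=0$. This bounds $\int|\nabla u|^2$, averaged in $y$, locally in $s$ and uniformly in $k$. Along a subsequence $k\to\infty$, the $y$-averages then converge locally uniformly. The deviations from them tend to zero in mean square, by Poincar\'e's inequality.

The adjoint of $L$ on functions of $(s,y)$ is obtained by changing the signs of $a$ and $c$. So we may pass to the limit with the corresponding test functions (\ref{hom}). We obtain solutions on $\R$ of
\[
L_0u_i+f(u_i)=0,\qquad0<u_1<u_2\le1,\qquad u_i(3)=\theta_i .
\]

Let $h>0$ solve $L_0h+Vh=0$ on $\R$, with $|V|\le K$. Then $R=Dh'/h$ satisfies
\[
R'=R(c-R)/D-V .
\]
We claim that $R(3)\le c+C_K$ and $R(\ell-3)\ge-C_K$, where $C_K$ depends only on $K$. Indeed, $R'\le K$ whenever $R\notin[0,c]$. If $R(3)-c$ were large, it would still be large at $s=2$. Then $R$ would blow up backward in $[-2,2]$, where $R'\le K-(R-c)^2$. If $-R(\ell-3)$ were large, $R$ would likewise blow up forward in $[\ell-2,\ell+2]$.

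Since $R'\le c^2/(4D)-V$, it follows that $R$ is bounded on $I$ independently of $M$, and that
\be
\int_IV\,ds\le c+2C_K+\frac{c^2\ell}{4+2M^2}. \label{ric}
\ee
Take first $h=u_i$. The bound on $R$ gives $u_i'=O(M^{-2})$ on $I$, so $u_i(I)\subset J$ for large $M$. Now take $h=u_2-u_1$. Its potential satisfies $V\ge d'$ on $I$, so the left side of (\ref{ric}) is at least $d'(c/d-6)$. As $d'>d$, (\ref{ric}) fails when $c$ and then $M$ are large. This contradiction completes the proof of Theorem \ref{T4}. \epf

\end{document}
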